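\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{plan}{Outline of the paper}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbb{V}_{\mathcal{F}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\La}{L_p^{\mathrm{alg}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
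\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{A short proof of Yan's theorem on stable free lattices\\ in a residually reducible Hida deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan classified the stable free lattices in a residually reducible Hida deformation, determined how the two-variable algebraic $p$-adic $L$-function depends on the lattice, and showed that the lattice coming from modular curves is the minimal one. We give a simpler proof. All the lattices are written down in a single basis, and the geometric one is recognized by one cuspidal point on $J_1(p)$.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $(p,k)$ be an irregular pair: $k$ is even, $4\le k\le p-3$, and $p$ divides the Bernoulli number $B_k$. Let $\mathbf{H}$ be Hida's ordinary Hecke algebra of tame level one over $\Lambda=\Z_p[[1+p\Z_p]]$, and let $\mathbf{h}$ be its cuspidal quotient. The ordinary Eisenstein series of weight $k$ defines a maximal ideal $\M$ of $\mathbf{H}$. In this section we assume:
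\begin{list}{}{}
\item[($\Lambda$)] $\mathbf{h}_{\M}$ has rank one over $\Lambda$.
\end{list}
Then exactly one normalized eigen cusp form $\F\in\Lambda[[q]]$ belongs to $\M$. Its Galois representation $\V$ is irreducible but residually reducible. One of its stable lattices is the geometric lattice
\[
\T_\F=\Hom_\Lambda\Bigl(\varprojlim_r H^1_{\text{\'et}}\bigl(X_1(p^r)_{\overline\Q},\Z_p\bigr)^{\mathrm{ord}}_{\M},\ \Lambda\Bigr).
\]
Fix an integer $i$. Each stable lattice $\T$ has a two-variable algebraic $p$-adic $L$-function $\La(\T,i)$, whose definition is recalled in \S3.2. Ochiai \cite[\S1 and Question 4.5]{Oc08} asked how many lattices there are, how $\La(\T,i)$ varies, and whether $\T_\F$ gives its smallest value. Yan gave the following answer. Here $\KL\in\Lambda$ is the Kubota--Leopoldt $p$-adic $L$-function for $\omega^{k-1}$, and $D(\mathfrak a)$ is the set of ideals dividing $\mathfrak a$.

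\begin{thmA}[Yan {\cite[Theorem A]{Y2}}]
Assume ($\Lambda$).
\begin{enumerate}
\item[(1)] Up to isomorphism, $\V$ has exactly $\prod_{\mathfrak p}(\ord_{\mathfrak p}\KL+1)$ stable free lattices, where $\mathfrak p$ runs over the height-one primes of $\Lambda$.
\item[(2)] They have representatives $\T_{\mathfrak a}\supset\T_\F$, one for each $\mathfrak a\in D(\KL\Lambda)$, such that $\T_{\mathfrak a}/\T_\F\cong\Lambda/\mathfrak a$ with trivial Galois action.
\item[(3)] As $\T$ runs over all stable lattices, free or not, the ideals $(\La(\T,i))$ form the set $\{(\La(\T_\F,i))\}$ if $i$ is odd, and the set $\La(\T_\F,i)\,D(\KL\Lambda)$ if $i$ is even. In particular $\La(\T_\F,i)$ divides every $\La(\T,i)$.
\end{enumerate}
\end{thmA}

We give a new proof of Theorem A and of its version for general tame level, \cite[Theorem 4.1]{Y2}, which is Theorem \ref{main} below. One inequality in that version is taken in \cite{Y2} from \cite{Y1}, where the character is assumed primitive. Some such assumption is necessary (Remark \ref{counter}), and we make it explicit. This does not affect Theorem A.

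The proof in \cite{Y2} localizes at every height-one prime, applies the theory over a discrete valuation ring from \cite{Y1} (see also \cite{BG}), glues the local lattices, and identifies their quotients by diagram chases. Yan's later extension to complete local unique factorization domains \cite{Y3} also proceeds by localization, and then proves separately that the resulting reflexive lattices are free. We use instead the fact that one element of the decomposition group at $p$ splits all stable lattices simultaneously. In a suitable eigenbasis $e_1,e_2$ of this element, the stable free lattices are, up to homothety,
\[
\Lambda e_1\oplus\Lambda\alpha^{-1}e_2\qquad(\alpha\mid\xi),
\]
where $\xi$ is the greatest common divisor of the upper right matrix entries. The count, the quotients and the ordinary filtration can all be read off from this formula.

The formula also lets us replace three results quoted in \cite{Y2} by short direct arguments. Ochiai's isogeny formula \cite{Oc08} reduces to an index computation for the matrix $\mathrm{diag}(1,\alpha)$. Ohta's structure theorems for $\Lambda$-adic cohomology \cite{Oh05} are replaced by one cuspidal divisor on $X_1(p)$. The comparison with $\KL$, quoted there from \cite{Y1}, follows from $q$-expansions. No result of \cite{Y1,Y2,Y3} is used.

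The individual tools are not new. Eigenbases and ideals of off-diagonal entries belong to Ribet's method \cite{Ri,MW,Wi90,BC}, and over a discrete valuation ring our rescaling of the basis appears in \cite[\S3.1]{Y1}. The arguments with constant terms follow \cite{Ri,Ma,Wi90,Em} and \cite[\S1.4]{Oh05}. Euler characteristics are the method of Perrin-Riou \cite{PR} and Ochiai \cite{Oc08}. Orders of cuspidal classes are known from Kubert--Lang \cite{KL}, and we bound one by logarithmic derivatives, as in Stevens \cite{St}.

\begin{plan}
Section 2 classifies the lattices. Section 3 states the standard facts that we quote. Section 4 proves Theorem \ref{main} and Theorem A.
\end{plan}

\begin{notation}
A lattice is a finitely generated submodule that spans the ambient vector space. We write $M^*$ for the linear dual and $M^\vee$ for the Pontryagin dual. The groups $D_l\supset I_l$ are the decomposition and inertia groups at $l$, and Frobenius elements are arithmetic. The Teichm\"uller character is $\omega$. For $x\in\Z_p^\times$ we put $\langle x\rangle=x/\omega(x)$ and write $[x]\in\Lambda$ for the group element given by $\langle x\rangle$. We fix a topological generator $u$ of $1+p\Z_p$ and embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$.
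\end{notation}

\section{Stable lattices over a local unique factorization domain}
Let $R$ be a Noetherian local unique factorization domain with fraction field $K$. Let $\rho$ be an irreducible two-dimensional representation of a group $G$ over $K$ that has a stable lattice. Suppose that some $\rho(g_0)$ has eigenvalues $\lambda_1,\lambda_2\in R$ with $\lambda_1-\lambda_2\in R^\times$.

\begin{prp}\label{lattices}
The double dual of every stable lattice is free. There is a basis $e_1,e_2$ with $\rho(g_0)e_j=\lambda_je_j$ in which
\[
\rho(g)=\begin{pmatrix}a(g)&b(g)\\c(g)&d(g)\end{pmatrix}\in\mathrm{GL}_2(R),\qquad \gcd_{g\in G}c(g)=1 .
\]
Put $\xi=\gcd_{g\in G}b(g)\ne0$ and $\T(\alpha)=Re_1\oplus R\alpha^{-1}e_2$. As $\alpha$ runs over the divisors of $\xi$ up to units, the $\T(\alpha)$ form a system of representatives of the stable free lattices, both up to homothety and up to isomorphism.
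\end{prp}

\begin{proof}
Take any eigenbasis of $\rho(g_0)$. The projector $(\rho(g_0)-\lambda_2)/(\lambda_1-\lambda_2)$ preserves every stable lattice $\T$, so $\T=\mathfrak xe_1\oplus\mathfrak ye_2$ for fractional ideals $\mathfrak x,\mathfrak y$. The double dual of a fractional ideal is generated by the greatest common divisor of its elements. Hence the stable lattice $\T^{**}$ is free on an eigenbasis.

In that basis $\rho$ has entries in $R$, and by irreducibility neither $b$ nor $c$ vanishes identically. Multiplying $e_2$ by $\gcd c(g)$ divides $c$ and multiplies $b$ by this element. This gives the required basis.

A stable free lattice equals its double dual, so it is homothetic to $\T(\alpha)$ for a unique $\alpha\in K^\times/R^\times$. In the basis $e_1,\alpha^{-1}e_2$ the matrix of $g$ is
\begin{equation}\label{matrix}
\begin{pmatrix}a(g)&b(g)/\alpha\\ \alpha c(g)&d(g)\end{pmatrix}.
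\end{equation}
Thus $\T(\alpha)$ is stable if and only if $\alpha\in R$ and $\alpha\mid\xi$. Finally, an isomorphism between stable lattices extends to a $K$-linear map commuting with $\rho(G)$. This map has the eigenvector $e_1$, so it is a scalar by irreducibility.
\end{proof}

\section{Preliminaries on Hida deformations and Selmer groups}
\subsection{Hida deformations}
Let $p$ be an odd prime, $N$ a positive integer prime to $p$, and $\chi$ an odd Dirichlet character modulo $Np$. Let $\I$ be finite flat over $\Lambda[\chi]$ and isomorphic to $\mathcal O[[X]]$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_p$. Let $\m$ be the maximal ideal of $\I$. Define
\[
\delta:\Z_p^\times\times(\Z/N\Z)^\times\to\I^\times,\qquad \delta(z)=\chi(z)\langle z_p\rangle[z_p],
\]
and view $\delta$ also as a character of $G_\Q$.

An \emph{arithmetic specialization} is a $\Z_p[\chi]$-algebra map $\phi:\I\to\overline\Q_p$ with $\phi([x])=\psi_\phi(x)\langle x\rangle^{k_\phi-2}$, where $k_\phi\ge2$ is an integer and $\psi_\phi$ has finite order. We fix an $\I$-adic normalized eigen cusp form $\F=\sum a(n,\F)q^n$ with character $\chi$. This means that each $\phi(\F)$ is an ordinary normalized cuspidal eigenform of weight $k_\phi$, level $Np^r$ for some $r\ge1$, and character $\chi\psi_\phi\omega^{1-k_\phi}$.

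The Kubota--Leopoldt function $\KL\in\Lambda[\chi]$ is defined by $\phi(\KL)=L_p(1-k_\phi,\chi\psi_\phi\omega)$. When $\chi=\omega^{-1}$, the right side is to be multiplied by $\phi(u^2[u]-1)$.

\begin{thm}[Hida {\cite[Theorem 2.1]{H86}}, Wiles {\cite[Theorem 2.2.2]{Wi88}}, Carayol \cite{Ca}]\label{galois}
There is a continuous irreducible representation $\rho$ of $G_\Q$ on a two-dimensional space $\V$ over $\mathrm{Frac}(\I)$, with a stable lattice, such that:
\begin{enumerate}
\item[(1)] $\rho$ is unramified outside $Np\infty$, $\det\rho=\delta$, and $\tr\rho(\mathrm{Frob}_l)=a(l,\F)$ for $l\nmid Np$.
\item[(2)] $D_p$ preserves a line $F^+\V$ and acts on the quotient by the unramified character $\varepsilon_2$ with $\varepsilon_2(\mathrm{Frob}_p)=a(p,\F)$. It acts on the line by $\varepsilon_1=\delta/\varepsilon_2$.
\item[(3)] If $N$ divides the conductor of $\chi$ and $l\mid N$, then $a(l,\F)$ is an eigenvalue of $\rho(\sigma)$ for every $\sigma\in D_l$ lifting $\mathrm{Frob}_l$.
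\end{enumerate}
\end{thm}

Part (3) is local-global compatibility for the forms $\phi(\F)$. It passes to $\I$ because the kernels of the $\phi$ have zero intersection.

The next statement is the $q$-expansion principle for $p$-adic modular functions.

\begin{thm}[Katz {\cite[Chapter V]{Ka}}; see also {\cite[\S1]{H86}}]\label{katz}
There is a $\Z_p$-subalgebra $\mathbf V\subset\Z_p[[q]]$, with $\Z_p[[q]]/\mathbf V$ flat over $\Z_p$, on which $\Z_p^\times\times(\Z/N\Z)^\times$ acts by algebra automorphisms, with the following property. A modular form of weight $w$, level $Np^r$ and character $\eta$, with coefficients in a finite $\Z_p$-algebra $\mathcal O'\subset\overline\Q_p$, lies in $\mathbf V\otimes\mathcal O'$, and $z$ acts on it by $z_p^w\eta(z)$.
\end{thm}

We use the models of $X_1(p^r)$ in which the cusp $\infty$ is rational. Hecke operators act on the Jacobians by Picard functoriality and on $H^1$ by the transposed action. These are the conventions under which $\T_\F$ is a lattice of $\V$.

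\begin{thm}[Hida's control theorems {\cite[\S7.3]{H93}, \cite[Theorem 3.1]{H86}}]\label{control}
In the situation of Theorem A:
\begin{enumerate}
\item[(1)] The ordinary $\Lambda$-adic modular forms of tame level one and character $\omega^{k-1}$ form a finite free $\Lambda$-module $\mathbf M$, and $\mathbf M/([u]-u^{k-2})\mathbf M=M_k(\Gamma_0(p),\Z_p)^{\mathrm{ord}}$. The same holds for cusp forms.
\item[(2)] As a Galois module, $\T_\F/([u]-1)\T_\F$ is the $\M$-part of the $p$-adic Tate module of $J_1(p)$.
\end{enumerate}
\end{thm}

\subsection{Selmer groups}
Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$. Put $\R=\I[[\Gamma]]$, and let $\tilde\kappa:G_\Q\to\Gamma\subset\R^\times$ be the projection. For a stable lattice $\T$ put
\[
\A=\T\otimes_\I W,\qquad W=\R^\vee(\tilde\kappa^{-1}\omega^i).
\]
Let $\A^-$ be the quotient of $\A$ by the image of $(\T\cap F^+\V)\otimes_\I W$. Let $\Sigma$ be a finite set of primes containing those dividing $Np$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$. Define
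\[
\Sel_\A=\ker\Bigl[H^1(G_\Sigma,\A)\to H^1(I_p,\A^-)\times\prod_{l\in\Sigma,\ l\neq p}H^1(I_l,\A)\Bigr].
\]
The module $\Sel_\A^\vee$ is finitely generated and torsion over $\R$ (\cite[Proposition 4.9]{Oc06}, \cite[Remark 1.7]{Oc08}). By definition, $\La(\T,i)$ is a generator of its characteristic ideal.

\begin{thm}[Tate; see {\cite[\S\S3--4]{Gr}}]\label{tate}
Let $G$ be $G_\Sigma$ or $D_l$, and let $M$ be a discrete $\R[G]$-module with $M^\vee$ finitely generated over $\R$. The modules $H^j(G,M)^\vee$ are finitely generated and vanish for $j>2$, and $H^2(D_l,M)\cong M(-1)_{D_l}$. If $r_j$ is the rank of $H^j(G,M)^\vee$ and $\iota$ is complex conjugation, then
\[
r_1-r_0-r_2=\begin{cases}\rk\,(M^{\iota=-1})^\vee&(G=G_\Sigma),\\ \rk M^\vee&(G=D_p),\\0&(G=D_l,\ l\ne p).\end{cases}
\]
\end{thm}

\section{Proof of the main theorems}
\subsection{Statement for general tame level}
We assume that $p\nmid\varphi(N)$, where $\varphi$ is Euler's function, and the following two conditions.
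\begin{list}{}{}
\item[(Red)] $\tr\rho\equiv1+\chi$ and $\varepsilon_2\equiv1\pmod\m$.
\item[($D_p$-dist)] $\varepsilon_1\not\equiv\varepsilon_2\pmod\m$.
\end{list}
This is the setting of \cite[\S4.1]{Y2}. The congruence $\varepsilon_2\equiv1$ is in force there as well. It is automatic when $\chi$ is ramified at $p$, and otherwise we read it as part of the hypotheses.

Let $\J\subset\m$ be the ideal generated by $a(p,\F)-1$ and by $a(l,\F)-1-\delta(l)$ for the primes $l\nmid Np$.

\begin{thm}[Yan {\cite[Theorem 4.1]{Y2}}]\label{main}
\ 
\begin{enumerate}
\item[(1)] The number of stable free lattices of $\V$, up to isomorphism or up to homothety, is $\prod_{\mathfrak p}(\ord_{\mathfrak p}\J_{\mathfrak p}+1)$, where $\mathfrak p$ runs over the height-one primes of $\I$. If $N$ divides the conductor of $\chi$, this number is at most $\prod_{\mathfrak p}(\ord_{\mathfrak p}\KL+1)$.
\item[(2)] There are a stable free lattice $\T^{\min}$ and representatives $\T_{\mathfrak a}\supset\T^{\min}$ of these classes, one for each $\mathfrak a\in D(\J^{**})$, such that $\T_{\mathfrak a}/\T^{\min}\cong\I/\mathfrak a$ with trivial Galois action.
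\item[(3)] As $\T$ runs over all stable lattices, the ideals $(\La(\T,i))$ form the set $\{(\La(\T^{\min},i))\}$ if $i$ is odd, and the set $\La(\T^{\min},i)\,D((\J\R)^{**})$ if $i$ is even.
\end{enumerate}
\end{thm}

\subsection{Three lemmas}
Choose $g_0\in D_p$ with $\varepsilon_1(g_0)\not\equiv\varepsilon_2(g_0)\pmod\m$. Apply Proposition \ref{lattices} with $R=\I$ and $\lambda_j=\varepsilon_j(g_0)$, and keep its notation. The line $F^+\V$ is spanned by $e_1$, so $d|_{D_p}=\varepsilon_2$. Let $\mathfrak b$ and $\mathfrak c$ be the ideals generated by the values of $b$ and $c$.

\begin{lem}\label{J}
We have $d\equiv1\pmod\J$ and $\J=\mathfrak{bc}$. In particular $\J^{**}=(\xi)$.
\end{lem}

\begin{proof}
Modulo $\J$ we have $\lambda_2\equiv1$ and $\lambda_1\equiv\delta(g_0)$, and Chebotarev's theorem gives $\tr\rho\equiv1+\delta$. Therefore
\[
d(g)=\frac{\tr\rho(g_0g)-\lambda_1\tr\rho(g)}{\lambda_2-\lambda_1}\equiv\frac{1-\delta(g_0)}{1-\delta(g_0)}=1\pmod\J .
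\]
The identity $d(gh)-d(g)d(h)=c(g)b(h)$ now gives $\mathfrak{bc}\subset\J$.

The same identity shows that $d$ modulo $\mathfrak{bc}$ is a continuous character. It is trivial modulo $\m$, so its image is a pro-$p$ group. It is unramified at every $l\nmid N$, including $p$, so by the Kronecker--Weber theorem it factors through $\prod_{l\mid N}\Z_l^\times$. Since $p\nmid N\varphi(N)$, it is trivial. Thus modulo $\mathfrak{bc}$ we have $d\equiv1$, $a\equiv\det\rho=\delta$ and $a(p,\F)=d(\mathrm{Frob}_p)\equiv1$. Hence $\J\subset\mathfrak{bc}$.

Finally, the greatest common divisor of the products $b(g)c(h)$ is $\xi$.
\end{proof}

\begin{lem}\label{constant}
If $N$ divides the conductor of $\chi$, then $\KL\in\J$.
\end{lem}

\begin{proof}
Put $t=z_p\delta(z)-1$, with $z$ chosen as follows. If $\chi\ne\omega^{-1}$, take $z$ of order prime to $p$ with $\chi\omega(z)\ne1$, so that $t$ is a unit. If $\chi=\omega^{-1}$, take $z=u$, so that $t=u^2[u]-1$. Consider the $\Lambda$-adic Eisenstein series with character $\chi$,
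\[
\E=a_0+\sum_{n\ge1}\Bigl(\sum_{m\mid n,\ (m,Np)=1}\delta(m)\Bigr)q^n .
\]
Its constant term $a_0$ is $\KL/2$ in the first case and $\KL/2t$ in the second. In both cases $ta_0$ is a unit multiple of $\KL$.

Let $l\mid N$. Theorem \ref{galois}(3) gives $(a(l,\F)-1)(a(l,\F)-\delta(\sigma))\in\J$ for every lift $\sigma$ of $\mathrm{Frob}_l$. The group $\chi(I_l)$ is nontrivial of order prime to $p$, so the second factor is a unit for some $\sigma$. Hence $a(l,\F)\equiv1\pmod\J$. So $\E$ and $\F$ have congruent coefficients at all primes, and by the Hecke recursions at all $n\ge1$. That is,
\[
\G:=t(\E-\F)\equiv ta_0\pmod{t\J}.
\]

Let $P$ be the intersection of $n$ distinct kernels of arithmetic specializations $\phi_1,\dots,\phi_n$. These kernels are principal primes, so $P\subset\m^n$. Apply Theorem \ref{katz} to the forms $\phi_j(\G)$. Since $\I/P$ embeds in $\prod\phi_j(\I)$ and $\Z_p[[q]]/\mathbf V$ is flat, $\G\bmod P$ lies in $\mathbf V\otimes\I/P$, and $z$ multiplies it by $1+t$.

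By flatness again, $\mathbf V\otimes\I/(P+t\J)$ embeds in $(\I/(P+t\J))[[q]]$. So the image of $\G$ in this ring is the constant $ta_0$, which $z$ fixes. Therefore $t\cdot ta_0\in t\J+\m^n$ for every $n$. By Krull's intersection theorem $t\cdot ta_0\in t\J$, and so $ta_0\in\J$.
\end{proof}

\begin{lem}\label{selmer}
The lattices $\T$ and $\T^{**}$ have the same Selmer group. For $\alpha\mid\xi$,
\[
(\La(\T(\alpha),i))=\begin{cases}(\La(\T(1),i))&(i\text{ odd}),\\ (\alpha\La(\T(1),i))&(i\text{ even}).\end{cases}
\]
\end{lem}

\begin{proof}
We have $\A^\vee=\T^*\otimes_\I W^\vee$, and $(\A^-)^\vee$ consists of the functionals vanishing on $F^+\V$. Both depend only on $\T^*$, which proves the first assertion.

Write $\A_\alpha$ for the module attached to $\T(\alpha)$. Fix a height-one prime $\fP$ of $\R$, and let $\ell(\alpha)$ be the length of $(\Sel_{\A_\alpha}^\vee)_\fP$. The inclusions $\T(1)\subset\T(\alpha)\subset\alpha^{-1}\T(1)$ give maps between the two Selmer groups whose composites are $\alpha$. So $\ell(\alpha)=\ell(1)$ if $\alpha\notin\fP$. Prime elements of $\I$ remain prime in $\R$, so we may assume that $\fP=\pi\R$ with $\pi\in\I$. Put $n=\ord_\pi\alpha$ and
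\[
h^j(G,M)=(H^j(G,M)^\vee)_\fP .
\]
This is a finitely generated module over the discrete valuation ring $\R_\fP$.

\emph{Step 1: the local terms.} Let $l\in\Sigma$, and let $M$ be an $\R[D_l]$-subquotient of $\A_\alpha$ or of $W$. Choose $\sigma\in D_l$ with $\gamma:=\tilde\kappa(\sigma)\ne1$, taking $\sigma\in I_p$ if $l=p$. By Cayley--Hamilton, the operator $\gamma\sigma$ on $M$ satisfies a monic polynomial $Q$ with coefficients in $\I$. So the $\sigma$-invariants of $M$ and the $\sigma$-coinvariants of $M(-1)$ are killed by elements of the form $Q(x\gamma)$ with $x\in\Z_p^\times$. These are nonzero in $\R/\fP=(\I/\pi)[[\Gamma]]$, because $\gamma$ has infinite order. Hence
\begin{equation}\label{vanish}
h^0(D_l,M)=h^2(D_l,M)=0,\qquad\text{and } h^0(I_p,M)=0\text{ if }l=p .
\end{equation}
In particular $h^0(G_\Sigma,\cdot)$ vanishes on $\A_\alpha$ and $W$.

If $M$ is $\pi$-divisible, the $\pi$-torsion of $h^j(G,M)$ is a quotient of $h^{j+1}(G,M[\pi])$. So $h^1(D_l,\A_\alpha)$, $h^1(D_p,\A_\alpha^-)$ and $h^2(G_\Sigma,\A_\alpha)$ are free. By Theorem \ref{tate}, $h^1(D_l,\A_\alpha)=0$ for $l\ne p$, and $h^1(D_p,\A_\alpha^-)\cong\R_\fP$.

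\emph{Step 2: a presentation.} By Step 1 the conditions at $l\ne p$ disappear at $\fP$. By \eqref{vanish} and inflation-restriction, $I_p$ may be replaced by $D_p$ in the condition at $p$. Thus $(\Sel_{\A_\alpha}^\vee)_\fP$ is the cokernel of
\[
s_\alpha:h^1(D_p,\A_\alpha^-)\to h^1(G_\Sigma,\A_\alpha).
\]
This cokernel is torsion, so the target has rank at most one. As $\rho$ is odd, Theorem \ref{tate} says that the target has rank $1+\rk h^2(G_\Sigma,\A_\alpha)$. Hence $h^2(G_\Sigma,\A_\alpha)=0$ and $s_\alpha$ is injective. Steps 1 and 2 apply equally to $\A_1$.

\emph{Step 3: comparison.} For a map with kernel and cokernel of finite length, put $\ind=\len\mathrm{coker}-\len\ker$. This is additive under composition, and $\ell(\alpha)=\ind s_\alpha$.

In our bases the map $\A_1\to\A_\alpha$ is $\mathrm{diag}(1,\alpha)$. It is surjective, and its kernel is $W[\alpha]$ because $b\equiv0$ and $d\equiv1\pmod\alpha$. On $\A_1^-\cong W(\varepsilon_2)\cong\A_\alpha^-$ it is multiplication by $\alpha$. So the induced map $f:h^1(G_\Sigma,\A_\alpha)\to h^1(G_\Sigma,\A_1)$ satisfies $f\circ s_\alpha=s_1\circ\alpha$, whence
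\[
\ell(\alpha)-\ell(1)=n-\ind f .
\]
The cohomology sequences of $0\to W[\alpha]\to\A_1\to\A_\alpha\to0$ and of $0\to W[\alpha]\to W\xrightarrow{\alpha}W\to0$ give in turn
\begin{align*}
\ind f&=\len h^1(G_\Sigma,W[\alpha])-\len h^2(G_\Sigma,W[\alpha])\\
&=n\bigl(\rk h^1(G_\Sigma,W)-\rk h^2(G_\Sigma,W)\bigr).
\end{align*}
Complex conjugation acts on $W$ by $(-1)^i$. By Theorem \ref{tate}, $\ind f$ is $n$ for odd $i$ and $0$ for even $i$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Theorem A}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lattices} and Lemma \ref{J}, the classes correspond to the divisors of $\J^{**}=(\xi)$. This gives the count in (1), and Lemma \ref{constant} gives the inequality.

Put $\T^{\min}=\T(1)$ and $\T_{(\alpha)}=\T(\alpha)$. The quotient $\T(\alpha)/\T(1)\cong\I/(\alpha)$ is generated by $\alpha^{-1}e_2$. By \eqref{matrix}, $g$ acts on it by $d(g)$, which is $1$ modulo $\J\subset(\alpha)$. This proves (2).

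Since $\R$ is flat over $\I$, we have $(\J\R)^{**}=\xi\R$. The divisors of this ideal are the $\alpha\R$ with $\alpha\mid\xi$ in $\I$. So (3) follows from Proposition \ref{lattices} and Lemma \ref{selmer}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem \ref{main} applies with $N=1$, $\chi=\omega^{k-1}$ and $\I=\Lambda$. It remains to show that $\J=(\KL)$ and that $\T_\F$ is homothetic to $\T(1)$.

\emph{Step 1: $\J=(\KL)$.} The space $M_k(\Gamma_0(p),\Q_p)^{\mathrm{ord}}$ is spanned by its cusp forms and one Eisenstein series. So $\mathbf M_\M$ has rank two, by ($\Lambda$) and Theorem \ref{control}(1). The Hecke operators multiply constant terms by the Eisenstein eigenvalues, so projection to the $\M$-part preserves constant terms. Project a monomial in $E_4$ and $E_6$ of weight $k$, and lift it to $\mathbf M_\M$. After scaling by a unit and subtracting a multiple of $\F$, we get $\mathcal H\in\mathbf M_\M$ with $a(0,\mathcal H)=1$ and $a(1,\mathcal H)=0$. Comparing these two coefficients gives
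\[
\E=\F+\tfrac12\KL\,\mathcal H .
\]
Hence $\J\subset(\KL)$, and Lemma \ref{constant} gives equality.

\emph{Step 2: a rational point on $J_1(p)$.} Let $\phi$ be the specialization $[u]\mapsto1$. Then $E=\phi(\E)$ is the Eisenstein series of weight two and level $p$ with character $\theta=\omega^{k-2}\ne1$ and $U_p$-eigenvalue $1$, and $\phi(\KL)=L(-1,\theta)\ne0$. This series vanishes at the cusps above $0$. So the residue divisor of $E\,dq/q$ on $X_1(p)$ is
\[
\tfrac12\phi(\KL)\,\mathfrak d,\qquad \mathfrak d=\sum_{m\in(\Z/p\Z)^\times/\pm1}\theta(m)\,\infty_m ,
\]
where the $\infty_m$ are the translates of $\infty$ by the diamond operators. These cusps are rational. The divisor $\mathfrak d$ has degree zero and coefficients in $\Z_p$. Residues commute with Hecke correspondences, so $\mathfrak d$ has the same Hecke eigenvalues as $E$. Cuspidal divisor classes of degree zero are torsion \cite{Dr}, so $\mathfrak d$ defines a point $x$ in the $\M$-part of $J_1(p)(\Q)[p^\infty]$. We claim that its order $p^s$ is divisible by $\phi(\KL)$.

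Let $U$ be the group of units on $Y_1(p)_{\overline\Q}$ modulo constants. Normalize a unit to have leading coefficient $1$ at $\infty$. The unit and its inverse become cusp forms after multiplication by a power of $\Delta$, so both have bounded denominators \cite[Theorem 3.52]{Sh}. By Gauss's lemma both have $p$-integral $q$-expansions. Hence $\mathrm{dlog}\,v$ has a $p$-integral $q$-expansion for every $v\in U\otimes\Z_p$.

Now $p^s\mathfrak d=\mathrm{div}(v)$ for a unique $v\in U\otimes\Z_p$. By uniqueness, $v$ has the same Hecke eigenvalues as $E$, and so does $\mathrm{dlog}\,v$. Thus $\mathrm{dlog}\,v=\beta E\,dq/q$ for a constant $\beta$, which is $p$-integral because $a(1,E)=1$. The residue at $\infty$ gives $p^s=\beta\phi(\KL)/2$, which proves the claim.

\emph{Step 3: conclusion.} The lattice $\T_\F$ is a dual, so it equals its double dual. By Proposition \ref{lattices} and Step 1, it is homothetic to $\T(\alpha)$ for some $\alpha\mid\KL$. Write $\phi(\KL)\Z_p=p^r\Z_p$. By Theorem \ref{control}(2), a multiple of $x$ is a Galois-invariant element of exact order $p^r$ in $\T(\alpha)\otimes_{\Lambda,\phi}\Z/p^r\Z$.

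This element is fixed by $g_0$, and $\lambda_1-1$ is a unit, so its $e_1$-coordinate is zero. It is therefore a unit multiple of $\alpha^{-1}e_2$. By \eqref{matrix}, its invariance gives $\phi(b(g)/\alpha)\in\phi(\KL)\Z_p$ for all $g$. Since $\KL\in\J\subset\mathfrak b$, it follows that $\phi(\KL/\alpha)\in\phi(\KL)\Z_p$. So $\phi(\alpha)$ is a unit, and hence so is $\alpha$.
\end{proof}

\begin{rem}\label{counter}
The inequality in Theorem \ref{main}(1) can fail without the condition on the conductor. Take $p=17$, $N=2$ and $\chi=\omega^7$. Then $\KL$ is a unit, because $B_8=-1/30$. Including the Euler factor $1-2^7$ does not change this.

Let $w=8\cdot17^m$, and let $G_w$ be the level-one Eisenstein series of weight $w$ with $a(1,G_w)=1$. The form $G_w(\tau)-G_w(2\tau)$ has constant term $0$ at $\infty$ and $(2^{-w}-1)B_w/2w$ at $0$. The latter is divisible by $17^{m+1}$. The integral form $(\eta(2\tau)^{16}/\eta(\tau)^8)^{w/4}$ vanishes at $\infty$, and its value at $0$ is a power of $2$. Subtracting a multiple of it and applying the ordinary projector gives an ordinary cusp form congruent to $G_w(\tau)-G_w(2\tau)$ modulo $17^{m+1}$.

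Since $\dim S_8(\Gamma_0(2))=1$, Hida theory shows that these cusp forms are, up to units, specializations of a single $\F\in\Lambda[[q]]$. It satisfies (Red) and ($D_p$-dist), and $\Lambda/\J$ surjects onto $\Z/17^{m+1}\Z$ for every $m$. So $\J^{**}\ne\Lambda$, and there are at least two classes of stable free lattices, whereas the bound would be one.
\end{rem}

\begin{rem}
Without ($\Lambda$), \cite[Corollary 4.10]{Y2} identifies both extreme lattices geometrically, using Ohta's theory and assuming that $\mathbf H_\M$ and $\mathbf h_\M$ are Gorenstein. Given Ohta's theory, this also follows from Proposition \ref{lattices}, and only $\mathbf H_\M$ need be Gorenstein.

Let $p\ge5$, let $N$ divide the conductor of $\chi$, and take $\mathbf H$ of tame level $N$ over $\Lambda[\chi]$. Let $\mathcal I\subset\M$ be the annihilator of $\E$. Its image generates $\J$, by the proof of Lemma \ref{constant}. Let $H_X\subset H_Y$ be the $\M$-parts of the ordinary cohomology of the towers $X_1(Np^r)$ and $Y_1(Np^r)$. Ohta proved the following (\cite{Oh00,Oh03}; see also \cite[\S\S3.1--3.2]{WW}). There is a $D_p$-stable $H'\subset H_X$ such that $D_p$ acts on $H'$ and $H_Y/H'$ by characters lifting $\varepsilon_2^{-1}$ and $\varepsilon_1^{-1}$. Moreover $H_Y/H'$ is the $\Lambda[\chi]$-dual of $\mathbf H_\M$, and $H_Y/H_X\cong\mathbf H_\M/\mathcal I$.

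If $\mathbf H_\M$ is Gorenstein, splitting by $g_0$ gives $H_Y=H'\oplus\mathbf H_\M$ and $H_X=H'\oplus\mathcal I$. Also $\Hom_{\mathbf H_\M}(\mathcal I,\I)=\J^*=\xi^{-1}\I$. So the lattice $\Hom_{\mathbf H_\M}(H_Y,\I)$ is obtained from $\Hom_{\mathbf H_\M}(H_X,\I)$ by multiplying the $e_1$-component by $\xi$. If the latter is homothetic to $\T(\alpha)$, the former is homothetic to $\T(\alpha\xi)$. Then $\alpha\xi\mid\xi$, so $\alpha$ is a unit. Thus $H_X$ gives $\T(1)$ and $H_Y$ gives $\T(\xi)$, up to homothety.
\end{rem}

\end{document}
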